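# Chemical Gating Sets the Exact Limit on the Precision of Catenane Molecular Motors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catenane motors are far less precise than the thermodynamic uncertainty relation (TUR) allows, a gap that has been described by fitting four parameters of a one-state model. We determine how much of this gap no design can close. For Markov models with any number of states and any energy landscape, we find the exact supremum of the TUR saturation at a given driving force $\Delta\mu$ and chemical gating ratio $K$. Up to a critical ratio, which tends to $17+12\sqrt2$ at strong driving, the supremum is $\tanh^2(\tfrac14\ln K)\tanh(\beta\Delta\mu/4)/(\beta\Delta\mu/4)$. The critical ratio is also exactly the gating needed to match an ideal, tightly coupled one-step motor. If the ring acts only by shielding one of $M$ catalytic sites from the fuel, the saturation cannot exceed $1/M$.

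## Introduction

A chemically fueled motor converts the decomposition of fuel into biased motion. In the catenane motor of Wilson et al. [1], a small ring shuttles around a larger one while one reaction installs blocking groups on the track and another removes them. The motion acquires a direction because the reactions are gated: their rates depend on where the ring sits [2–4]. Imperfect gating wastes fuel, permits backward steps, and makes the displacement noisy.

The thermodynamic uncertainty relation (TUR) [5, 6] limits how small that noise can be. For a time-integrated current $J$ and a mean dissipation $\langle\Sigma\rangle$, it reads

$$
q\equiv\frac{2k_{\rm B}\langle J\rangle^2}{\langle\Sigma\rangle\,\mathrm{var}(J)}\le1. \tag{1}
$$

We call $q$ the saturation. Albaugh, Fu, Gu, and Gingrich [7] found it to be five to six orders of magnitude below unity in simulations of catenanes. They explained this with a minimal model of independent Poisson events, for which

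$$
q=f\!\left(\frac{\beta\Delta\mu}{2}\right)\frac{\eta^2\lambda}{\eta\lambda+\zeta},\qquad f(x)=\frac{\tanh x}{x}. \tag{2}
$$

Here $\beta=1/k_{\rm B}T$, $\Delta\mu$ is the free energy released per fuel molecule, $\lambda$ is the rate of fuel reactions, $\eta$ is the fraction of them that move the ring, and $\zeta$ is the rate of unbiased hops. Equation (2) reproduced the simulations once $\lambda$, $\eta$, and $\zeta$ had been extracted from the trajectories. It does not say which values of these parameters a given chemistry can deliver. Nor, as we show below, is it an upper bound for motors with internal states.

General refinements of the TUR also leave that design question open. The affinity- and topology-dependent bound [8] gives $q\le f(\mathcal A^*/2)$, where $\mathcal A^*$ is the smallest positive affinity per link among the cycles of the network. It reverts to Eq. (1) when the network has long cycles. Kinetic bounds [9, 10] involve the total jump rate, which diverges for rapid shuttling. Bounds built on the pseudo entropy production [11] or on cycle currents [12] require the steady-state fluxes. Analyses of gating, for their part, have concentrated on directionality, mean current, and energy transduction [2–4, 13].

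Here we maximize $q$ over all motor networks with a given driving force and gating ratio. Our main result, Eq. (15), holds for any number of states and any observation time, and it cannot be improved for any value of the two parameters. For moderate gating it reduces to Eq. (16), which has the product form of Eq. (2) but contains no parameter fitted to the motor's trajectories. A second result, Eq. (20), gives the additional cost of catalytic sites that consume fuel far from the ring.

## Molecular Motor Networks

We model the motor as an irreducible Markov jump process on a finite set of states, observed in its steady state for a time $t_{\rm obs}$. A state $x$ records the position of the ring, any other conformational variables, and which catalytic sites are blocked. Its free energy $G_x$, in units of $k_{\rm B}T$, is arbitrary. We write $A=\beta\Delta\mu>0$.

States are joined by links of two kinds. A *mechanical* link leaves the blocking groups unchanged and obeys $k_{x\to x'}/k_{x'\to x}=e^{G_x-G_{x'}}$. Its barrier may depend on the blocking groups in any way.

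A *chemical* link joins $x$ to a state $x'$ with one more blocking group. As in the usual kinetic description of catenanes [2, 3, 14], it consists of two parallel pathways. The fuel pathway attaches the group with rate $k_F^+$ and is reversed with rate $k_F^-$. The waste pathway removes the group with rate $k_W^+$ and is reversed with rate $k_W^-$. All four rates are positive, and local detailed balance requires

$$
\frac{k_F^+}{k_F^-}=e^{G_x-G_{x'}+A/2},\qquad \frac{k_W^+}{k_W^-}=e^{G_{x'}-G_x+A/2}. \tag{3}
$$

Dividing $A$ evenly loses no generality, because a constant per blocking group can be absorbed into $G$.

Each chemical link has a selectivity $r$, the odds that an attachment on that link uses the fuel pathway. The gating ratio is the range of this selectivity over all chemical links:

$$
r=\frac{k_F^+}{k_W^-},\qquad K=\frac{\max r}{\min r}. \tag{4}
$$

By Eq. (3), $r=(k_F^+/k_W^+)\,e^{G_{x'}-G_x+A/2}$. Suppose that $G_{x'}-G_x$ is the same on every chemical link and that each site is either close to the ring or far from it, with the fuel favoring far sites. Then $K$ is the product of two ratios of forward rates,

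$$
K=\frac{k_F^{+,\rm far}}{k_F^{+,\rm close}}\;\frac{k_W^{+,\rm close}}{k_W^{+,\rm far}}. \tag{5}
$$

We do not assume this special form. Equation (4) also covers smoothly varying gating, interactions between sites, and power strokes, in which a blocking group reshapes the ring's energy landscape.

## Dissipation

Let $n=\langle N_{\rm rxn}\rangle/t_{\rm obs}$ be the net rate at which the motor consumes fuel. Without a load, $\langle\Sigma\rangle=k_{\rm B}An\,t_{\rm obs}$. Any decomposition in the bulk would only lower $q$.

To see how much of this dissipation can reach the ring, let $p_x$ be the stationary distribution and set $u_x=G_x+\ln p_x$. On a chemical link, define $y=u_x-u_{x'}$, and denote the one-way probability fluxes of the two pathways by $F^\pm$ and $W^\pm$. They satisfy

$$
\frac{F^+}{F^-}=e^{A/2+y},\qquad \frac{W^+}{W^-}=e^{A/2-y},\qquad \frac{F^+}{W^-}=r\equiv e^{\rho+A/2}. \tag{6}
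$$

The total attachment and removal fluxes are $Q^+=F^++W^-$ and $Q^-=F^-+W^+$. Equation (6) gives

$$
\ln\frac{Q^+}{Q^-}=y+\alpha(\rho),\qquad \alpha(\rho)=\ln\frac{\cosh(\rho/2+A/4)}{\cosh(\rho/2-A/4)}. \tag{7}
$$

On a mechanical link, $Q^\pm$ denote the forward and backward fluxes, and $\ln(Q^+/Q^-)=u_x-u_{x'}$.

Neither the mean number of blocking groups nor the mean of $u$ changes in the steady state. Hence

$$
\sum_{\rm chem}(Q^+-Q^-)=0,\qquad \sigma_{\rm mech}=-\sum_{\rm chem}(Q^+-Q^-)\,y\ge0, \tag{8}
$$

where $\sigma_{\rm mech}=\sum_{\rm mech}(Q^+-Q^-)\ln(Q^+/Q^-)$. The second relation is the balance of free energy between chemical and mechanical transitions used by Amano et al. [3].

## The Precision of the Ring Current

The displacement of the ring does not record which pathway attached or removed a blocking group. We allow $J$ to be any current with this property. It is then also a current of the network in which the two pathways of each chemical link have been merged, an operation known to lower the apparent dissipation [15].

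To the merged network we apply the pseudo-entropy bound [11], which holds for any current of a stationary jump process:

$$
\frac{\langle J\rangle^2}{\mathrm{var}(J)}\le\Pi\,t_{\rm obs},\qquad \Pi=\sum_{\rm links}\psi,\qquad \psi=\frac{(Q^+-Q^-)^2}{Q^++Q^-}. \tag{9}
$$

The task is now to maximize $\Pi/n$ over networks of arbitrary size.

This problem reduces to one with two chemical links. We split each chemical link into a part with the largest selectivity and a part with the smallest, and we pool the fluxes of the parts of each type. The pooled links, labeled 1 and 2, again obey Eq. (6), with $\rho_1-\rho_2=\ln K$. By Eq. (8), their net attachment fluxes are opposite, say $j$ and $-j$. Supporting Information (SI) Sec. I proves that

$$
\Pi\le\psi_1+\psi_2+\tfrac12\,jY,\qquad Y=y_2-y_1. \tag{10}
$$

It also proves that either $\Pi=0$, in which case $q=0$, or

$$
j>0,\qquad -A/2<y_1\le y_2<A/2. \tag{11}
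$$

Thus $j$ is the net rate at which groups are attached under one selectivity and removed under the other, and $Y$ acts as the free energy that each such cycle passes to mechanical motion. Increasing $Y$ adds to the last term of Eq. (10), but it also pushes back on the reactions.

## The Limit Set by Gating

To quantify that competition, define

$$
a=\tanh\frac A4,\qquad \kappa=\tanh\frac{\ln K}{4}=\frac{\sqrt K-1}{\sqrt K+1},\qquad b=\tanh\frac Y4.
$$

We first bound $\Pi/j$. The forces $\mathcal F_1=y_1+\alpha(\rho_1)$ and $\mathcal F_2=-y_2-\alpha(\rho_2)$ are positive because $j>0$, and $\psi_z=j\tanh(\mathcal F_z/2)$ for $z=1,2$. The derivative

$$
\alpha'(\rho)=\frac{\sinh(A/2)}{\cosh\rho+\cosh(A/2)}
$$

is even and decreases with $|\rho|$. Its integral over an interval of length $\ln K$ is therefore largest when the interval is centered at zero, so

$$
0<\mathcal F_1+\mathcal F_2\le4\,\mathrm{artanh}(a\kappa)-Y.
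$$

In particular, $0\le b<a\kappa$. Since $\tanh$ is concave on the positive axis, Eq. (10) yields

$$
\frac{\Pi}{j}\le2\left[\frac{a\kappa-b}{1-a\kappa b}+\mathrm{artanh}\,b\right]. \tag{12}
$$

We next bound $j/n$. Let $\phi_z=F_z^+-F_z^-$ and $\omega_z=W_z^+-W_z^-$ be the net fluxes through the two pathways. All four are positive by Eqs. (6) and (11). Moreover,

$$
n=\phi_1+\phi_2=\omega_1+\omega_2,\qquad j=\phi_1-\omega_1=\omega_2-\phi_2.
$$

It follows that $nj=\phi_1\omega_2-\phi_2\omega_1$, while the Cauchy–Schwarz inequality gives $n\ge\sqrt{\phi_1\omega_2}+\sqrt{\phi_2\omega_1}$. Hence

$$
\frac jn\le\tanh\frac{\ln\Omega}{4},\qquad \Omega=\frac{\phi_1\omega_2}{\phi_2\omega_1}. \tag{13}
$$

This is the familiar bound on a difference of two proportions by Yule's coefficient of colligation [16].

The odds ratio $\Omega$ follows from Eq. (6), which gives

$$
\ln\frac{\phi_z}{\omega_z}=\rho_z+h(y_z),\qquad h(y)=\ln\frac{\sinh(A/4+y/2)}{\sinh(A/4-y/2)}.
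$$

The derivative $h'(y)=\sinh(A/2)/[\cosh(A/2)-\cosh y]$ is even and increases with $|y|$. Therefore $h(y_2)-h(y_1)\ge2h(Y/2)=4\,\mathrm{artanh}(b/a)$, and $\ln\Omega\le\ln K-4\,\mathrm{artanh}(b/a)$. Equation (13) becomes

$$
\frac jn\le\frac{a\kappa-b}{a-\kappa b}. \tag{14}
$$

Because $q\le2\Pi/(An)$, multiplying Eqs. (12) and (14) gives our main result. For every motor network defined above and every $t_{\rm obs}$,

$$
\boxed{\;q\le q_*(A,K)=\frac4A\max_{0\le b\le a\kappa}\;\frac{a\kappa-b}{a-\kappa b}\left[\frac{a\kappa-b}{1-a\kappa b}+\mathrm{artanh}\,b\right].\;} \tag{15}
$$

The maximum lies at $b=0$ if and only if $\kappa^2(1+a^2)\le1$ (SI Sec. II). In that regime,

$$
\boxed{\;q_*=f\!\left(\frac{\beta\Delta\mu}{4}\right)\left(\frac{\sqrt K-1}{\sqrt K+1}\right)^{2}.\;} \tag{16}
$$

The condition is equivalent to

$$
K\le K_c=\left(\frac{1+\sqrt{1+a^2}}{a}\right)^{4}. \tag{17}
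$$

As the driving grows, $K_c$ decreases to $17+12\sqrt2\approx34$. Equation (16) thus applies at every driving force when $K\le17+12\sqrt2$. For arbitrary $K$, a convenient consequence of Eq. (15) is

$$
q_*\le\frac{4\kappa}{A}\,\mathrm{artanh}(a\kappa)\le\min\left\{\kappa^2,\ \frac{\kappa\ln K}{A}\right\}. \tag{18}
$$

At finite gating, the TUR therefore cannot be saturated even close to equilibrium.

## A Minimal Motor That Reaches the Limit

Equation (15) is the exact supremum because a single family of motors makes all of the preceding inequalities tight. Its states form the cycle

$$
\mathrm B\ \overset{\text{link 2}}{\rightleftharpoons}\ \mathrm U_0\rightleftharpoons\mathrm U_1\rightleftharpoons\cdots\rightleftharpoons\mathrm U_m\ \overset{\text{link 1}}{\rightleftharpoons}\ \mathrm B. \tag{19}
$$

In state B the ring is trapped between two blocking groups. Removal of the nearer group gives $\mathrm U_0$, from which the ring crosses the vacant site in $m$ mechanical steps. Reattachment traps it in the next compartment, which is equivalent to the first. The cycle describes a two-site catenane in which at most one site is vacant at a time.

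We center the selectivities, $\rho_1=-\rho_2$, and divide the drop $Y$ evenly among the mechanical steps. SI Sec. III specifies the rates and shows that the long-time saturation approaches the expression maximized in Eq. (15) as $m\to\infty$, for every $0<b<a\kappa$. No smaller function of $A$ and $K$ can therefore bound $q$.

For $K\le K_c$, three states suffice. The optimum is approached with $m=1$ and $Y\to0$, that is, with fast shuttling between two binding sites of equal free energy. No power stroke and no additional states can improve on this information ratchet. For $K>K_c$, a motor that releases a finite free energy over many mechanical steps does strictly better.

The three-state motor permits an independent check at strong driving. Each fuel molecule then produces one removal and one attachment. Each of these events contributes half a step, forward with probability $(1+\kappa)/2$ and backward otherwise. The displacement per fuel molecule thus has mean $\kappa$ and variance $(1-\kappa^2)/2$. The two waiting times are exponential with equal means, and their randomness adds $\kappa^2/2$ to the variance. The precision per fuel molecule is $2\kappa^2$, in agreement with Eq. (16).

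## Catenanes with Many Catalytic Sites

Equation (15) is an optimum over all architectures. The catenanes of Refs. [1, 7] are more restricted: the ring hinders the fuel's access to a nearby site, while the other sites continue to react. We represent this architecture by three conditions. Every state has $M$ chemical links, one for each site. The waste rates $k_W^\pm$ are the same on all chemical links. In every state, at most one of the $M$ links has less than the maximal selectivity.

Under these conditions, $j/n\le(1-1/K)/M$ (SI Sec. IV). Combining this with Eq. (12) gives

$$
q\le\frac{1-1/K}{M}\,\frac4A\,\mathrm{artanh}(a\kappa)\le\frac1M\min\left\{1,\ \frac{\ln K}{A}\right\}. \tag{20}
$$

The mechanical network is still arbitrary. The ceiling $1/M$ cannot be lowered, since a limit of the ordinary $M$-site catenane realizes Eq. (2) with $\eta=1/M$ and $\zeta=0$. We do not claim that Eq. (20) is optimal at finite $A$ and $K$.

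## Discussion

Equation (2) attributes lost precision to strong driving and loose coupling. Equation (16) shows how much of each loss is unavoidable. The driving enters as $f(\beta\Delta\mu/4)$, the known factor for a two-step cycle [5, 8], because attachment and removal can each help to time the motion. The coupling factor becomes $\kappa^2$, which is fixed by the gating alone. In the three-state optimum $\eta=\kappa$, so the saturation is quadratic in the coupling: the same imperfect selectivity that wastes fuel also produces backward steps.

That motor also shows that Eq. (2) is not a general bound. At $\eta=\kappa$, Eq. (2) gives at most $\kappa f(A/2)$, whatever the values of $\lambda$ and $\zeta$. Since $f(A/4)=(1+a^2)f(A/2)$, the three-state motor exceeds this value when $\kappa(1+a^2)>1$. At strong driving this means $K>9$.

The limit is severe for moderate gating. At $K=4$, Eq. (16) gives $q_*\approx0.022$ for $A=20$ and $q_*\approx0.006$ for $A=74$, the weakest driving simulated in Ref. [7]. A relative uncertainty of 10% then costs at least 450 fuel molecules, whereas the TUR at $A=74$ would permit three. At $K=18$, a value comparable to the directionality of a doubly gated ratchet [17], the corresponding limits are $0.077$ and $0.021$.

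As a benchmark for biological motors, Albaugh et al. used a tightly coupled one-step motor, with $q=f(A/2)$. Substituting $K=K_c$ into Eq. (16) gives exactly

$$
q_*(A,K_c)=f(A/2). \tag{21}
$$

Every design with $K<K_c$ falls short of the benchmark, and for every $K>K_c$ some design exceeds it. With a fuel as strong as ATP, the target is a gating ratio of about 34. The optimal motor then makes only $0.71$ net steps per fuel molecule, so tight coupling is not required.

The argument extends to a motor that moves at velocity $v$, with diffusion coefficient $D$, against a force $F_{\rm load}$. Its thermodynamic efficiency obeys (SI Sec. V)

$$
\frac{F_{\rm load}\,v}{n\,\Delta\mu}\le\frac{q_*(A,K)}{1+v/(\beta F_{\rm load}D)}. \tag{22}
$$

For this class of motors, Eq. (22) improves the efficiency bound of Ref. [18] by the factor $q_*$.

These results concern jump processes with two elementary reaction pathways. They cover the Markov descriptions of catenanes, but not inertial dynamics or catalytic cycles with further chemical intermediates. We have not determined $K$ for the particle simulations of Ref. [7], and we do not claim that gating accounts for the whole gap observed there. For a motor within the class, $q_*$ measures the loss imposed by its chemistry, and $q/q_*$ measures what redesign at the same $\Delta\mu$ and $K$ could recover.

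## Supporting Information

### I. Reduction to Two Chemical Links

We first recall why Eq. (9) holds [11, 19]. On each link set $\theta=(Q^+-Q^-)/(Q^++Q^-)$, and multiply the forward and backward rates by $1\pm\epsilon\theta$. Every net flux is multiplied by $1+\epsilon$, so $p$ remains stationary and $\partial_\epsilon\langle J\rangle=\langle J\rangle$. The Fisher information of the trajectory at $\epsilon=0$ is $t_{\rm obs}\sum(Q^++Q^-)\theta^2=\Pi t_{\rm obs}$. Equation (9) is the resulting Cramér–Rao inequality.

Write $s=(Q^+-Q^-)\ln(Q^+/Q^-)$. The quantities $\psi$, $s$, and $s/2-\psi$ equal $Q^++Q^-$ times, respectively,

$$
\theta^2,\qquad 2\theta\,\mathrm{artanh}\,\theta,\qquad \theta\,\mathrm{artanh}\,\theta-\theta^2. \tag{S1}
$$

All three functions are nonnegative. They are also convex, because $(\theta\,\mathrm{artanh}\,\theta)''=2/(1-\theta^2)^2\ge2$. When the fluxes of several links are added, the resulting $\theta$ is the average of the individual values with weights $Q^++Q^-$. By Jensen's inequality, pooling links cannot increase the total of $\psi$, of $s$, or of $s/2-\psi$.

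Let $r_1=\max r$ and $r_2=\min r$. For each chemical link choose $c\in[0,1]$ such that $r=(1-c)r_1+cr_2$, taking $c=1/2$ if $r_1=r_2$. Split the link into two parts with fluxes

$$
\text{type 1: }\ \frac{(1-c)r_1}{r}F^\pm,\ \ (1-c)W^\pm;\qquad\quad \text{type 2: }\ \frac{cr_2}{r}F^\pm,\ \ cW^\pm, \tag{S2}
$$

and discard empty parts. The parts sum to the original link. Each obeys Eq. (6) with the original $y$ and with selectivity $r_1$ or $r_2$. Splitting therefore preserves $n$ and Eq. (8), and it cannot decrease $\sum\psi$.

Now add the fluxes of all parts of type $z$. The linear relations $F^+=r_zW^-$ and $F^-=r_ze^{-A}W^+$ hold for each part and hence for the totals. If we define $y_z$ by $W_z^+/W_z^-=e^{A/2-y_z}$, the totals obey Eqs. (6) and (7). Their net attachment fluxes are $j_1=j$ and $j_2=-j$.

Label the parts by $e$ and let $j_e=Q_e^+-Q_e^-$. Equation (7) gives $-j_ey_e=\alpha_ej_e-s_e$, and the same identity holds for the pooled links. Since $\alpha_e$ depends only on the type,

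$$
0\le\sigma_{\rm mech}=\sum_e(\alpha_ej_e-s_e)\le(\alpha_1-\alpha_2)j-s_1-s_2=jY. \tag{S3}
$$

Using $\psi\le s/2$ on the mechanical links and then pooling $s/2-\psi$ on the chemical ones, we obtain

$$
\begin{aligned}
\Pi&\le\tfrac12\sigma_{\rm mech}+\sum_e\psi_e
=\sum_e\left[\tfrac12\alpha_ej_e-\left(\tfrac12s_e-\psi_e\right)\right]\\
&\le\sum_{z=1,2}\left[\tfrac12\alpha_zj_z-\left(\tfrac12s_z-\psi_z\right)\right]
=\psi_1+\psi_2+\tfrac12jY.
\end{aligned} \tag{S4}
$$

This proves Eq. (10).

It remains to fix the signs. We have $\alpha_1\ge\alpha_2$, and $s_z>0$ whenever $j\ne0$, so Eq. (S3) excludes $j<0$. If $j=0$, Eq. (S4) gives $\Pi=0$. If $j>0$, Eq. (S3) gives $Y\ge0$, while Eq. (7) gives $y_1>-\alpha_1$ and $y_2<-\alpha_2$. Because $|\alpha|<A/2$, Eq. (11) follows.

### II. Location of the Maximum

For $K=1$, Eq. (15) gives $q_*=0$, so let $K>1$. Put $\tau=a\kappa$ and $b=\tau\xi$ with $0\le\xi\le1$. Equation (15) becomes $q_*=f(A/4)\,\kappa^2\max_\xi R(\xi)$, where

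$$
R(\xi)=\frac{1-\xi}{1-\kappa^2\xi}\,H(\xi),\qquad H(\xi)=\frac{1-\xi}{1-\tau^2\xi}+\frac{\mathrm{artanh}(\tau\xi)}{\tau}. \tag{S5}
$$

Here $H(0)=R(0)=1$, and differentiation gives

$$
H'(\xi)=\frac{\tau^2(1-\xi)^2}{(1-\tau^2\xi)^2(1-\tau^2\xi^2)}. \tag{S6}
$$

Thus $R'(0)=\kappa^2+\tau^2-1$. If $\kappa^2+\tau^2>1$, the maximum of $R$ exceeds one and lies at $b>0$.

Suppose instead that $\kappa^2+\tau^2\le1$. Since $\tau<\kappa$, we have $\tau^2<1/2$. The denominator in Eq. (S6) is then at least $(1-\xi/2)^3$, which is at least $(1-\xi)^2$. Hence $H(\xi)\le1+\tau^2\xi$, and

$$
(1-\xi)H(\xi)\le1-(1-\tau^2)\xi\le1-\kappa^2\xi.
$$

Therefore $R\le1$, which proves Eq. (16). Solving $\kappa^2(1+a^2)=1$ for $K$ gives Eq. (17).

For any $K$, Eq. (S6) shows that $H$ is increasing. The bracket in Eqs. (12) and (15) is thus at most $\mathrm{artanh}(a\kappa)$, and the right side of Eq. (14) is at most $\kappa$. Convexity gives $\mathrm{artanh}(a\kappa)\le\kappa A/4$, and monotonicity gives $\mathrm{artanh}(a\kappa)\le\frac14\ln K$. These estimates prove Eq. (18).

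### III. Calculations for the Optimal Motor

We construct the motor of Eq. (19) by choosing first its fluxes and then its populations. Fix $0<Y<4\,\mathrm{artanh}(a\kappa)$, and set

$$
u_{\rm B}=0,\qquad u_{{\rm U}_i}=\frac Y2-\frac{iY}{m},\qquad \rho_1=-\rho_2=\tfrac12\ln K.
$$

Then $y_2=-y_1=Y/2$. In an arbitrary unit of time, give the chemical links the fluxes

$$
F_z^\pm=e^{\rho_z/2\,\pm\,(A/4+y_z/2)},\qquad W_z^\pm=e^{-\rho_z/2\,\pm\,(A/4-y_z/2)}. \tag{S7}
$$

These satisfy Eq. (6), together with $F_1^\pm=W_2^\pm$ and $W_1^\pm=F_2^\pm$. Both links therefore carry the same net flux $j$ around the cycle. It is positive because $\mathcal F_1=\mathcal F_2=2\,\mathrm{artanh}(a\kappa)-Y/2>0$. Give each mechanical link the fluxes determined by $Q^+-Q^-=j$ and $Q^+/Q^-=e^{Y/m}$.

The fluxes balance at every state. For any positive distribution $p$, dividing each flux by the population of its initial state defines a process for which $p$ is stationary. With $G_x=u_x-\ln p_x$, this process obeys detailed balance on the mechanical links, satisfies Eq. (3), and has gating ratio $K$. It is thus an admissible motor.

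The symmetry of Eq. (S7) turns Eqs. (13) and (14) into equalities. Summing $\psi$ over the links gives

$$
\frac{\Pi}{n}=\frac{a\kappa-b}{a-\kappa b}\left[2\,\frac{a\kappa-b}{1-a\kappa b}+m\tanh\frac{Y}{2m}\right]. \tag{S8}
$$

We now use the freedom in $p$ to saturate Eq. (9). Choose

$$
p_x=\frac{1}{2\Pi}\sum_{\text{links at }x}\psi, \tag{S9}
$$

which is positive and normalized. Let $Q_{xx'}$ be the total flux from $x$ to $x'$. Consider the current $Z$ that gives this jump the weight $\theta_{xx'}=(Q_{xx'}-Q_{x'x})/(Q_{xx'}+Q_{x'x})$. Its mean rate of change in state $x$ is

$$
\frac1{p_x}\sum_{x'}Q_{xx'}\theta_{xx'}=\frac1{2p_x}\sum_{x'}\left(\psi_{xx'}+Q_{xx'}-Q_{x'x}\right)=\Pi. \tag{S10}
$$

These weights are those of Ref. [11], where a state-dependent term is subtracted from $Z$ to reach equality. Equation (S9) makes that term constant, so it has no effect on the variance. Indeed, $Z-\Pi t$ is a martingale, and

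$$
\langle Z\rangle=\Pi t,\qquad \mathrm{var}(Z)=t\sum_{\rm links}(Q^++Q^-)\theta^2=\Pi t.
$$

On a single cycle, the net numbers of jumps across any two links differ by at most one. The ring displacement $J$ is therefore a fixed multiple of $Z$ plus a bounded term, and $q\to2\Pi/(An)$ as $t_{\rm obs}\to\infty$.

As $m\to\infty$, the last term in Eq. (S8) tends to $Y/2=2\,\mathrm{artanh}\,b$. Taking the supremum over $Y$ then gives $q_*$. Taking instead $m=1$ and $Y\to0$ gives $q\to f(A/4)\kappa^2$ and $j/n\to\kappa$, for any $K$.

### IV. Contributions from Sites Far from the Ring

Assume the three conditions preceding Eq. (20), and suppose that $\Pi>0$. Sum the populations at the unblocked ends of all chemical links, weighting each by $1-c$ for type 1 or by $c$ for type 2. Call the result $X_z^{\rm u}$, define $X_z^{\rm b}$ likewise from the blocked ends, and set $X_z=X_z^{\rm u}+X_z^{\rm b}$. Every state belongs to $M$ chemical links, at most one of which has $c>0$. Hence

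$$
X_1+X_2=M,\qquad X_2\le1. \tag{S11}
$$

Because the waste rates are uniform, $W_z^+=k_W^+X_z^{\rm b}$ and $W_z^-=k_W^-X_z^{\rm u}$. By Eq. (6), the blocked fraction $X_z^{\rm b}/X_z$ decreases with $y_z$, and so does $\omega_z/X_z$. Equation (11) then implies $\omega_2/X_2\le\omega_1/X_1$, and therefore $\omega_2/n\le X_2/M\le1/M$.

We also have $\Omega\le K$ and $\phi_1>\omega_1$, which together give $\phi_2\ge\omega_2/K$. Consequently,

$$
\frac jn=\frac{\omega_2-\phi_2}{n}\le\frac{1-1/K}{M}. \tag{S12}
$$

Equation (20) follows from Eq. (12) and the estimates at the end of Sec. II.

To approach $q=1/M$, take $M\ge2$ binding sites of equal free energy, separated by $M$ catalytic sites. The ring shields the catalytic site on one fixed side of it and crosses any vacant adjacent site at rate $L^3$. Set

$$
k_W^+=1,\qquad k_W^-=L^2,\qquad k_F^+=L^3,\qquad k_F^-=Le^{-A},
$$

and divide both fuel rates of the shielded site by $K=L^4$.

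The fully blocked states are equivalent under rotation, so returns to them are renewal events. As $L\to\infty$, excursions from these states begin at rate $O(L)$ and last a time $O(L^{-3})$. Excursions with a second vacancy occur at rate $O(L^{-1})$. Their numbers of jumps have bounded moments, because a vacancy is filled within two jumps with probability bounded away from zero, while a jump creates a new vacancy with probability $O(L^{-2})$. They therefore contribute nothing to the limiting means and variances.

Among excursions with one vacancy, only two kinds and their reverses change $J$ or $N_{\rm rxn}$ at a nonvanishing rate. In the first, the shielded site opens through the waste pathway, the ring crosses it, and the fuel closes it. In the second, one of the other $M-1$ sites turns over with no displacement. For each site, the event has limiting rate $1$ and its reverse has limiting rate $e^{-A}$. This is the minimal model of Ref. [7] with $\eta=1/M$ and $\zeta=0$. Its saturation is $f(A/2)/M$, which tends to $1/M$ as $A\to0$.

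### V. Motors under Load

Under a load, the log ratio of rates on a mechanical link becomes $G_x-G_{x'}-\beta F_{\rm load}d_{xx'}$, where $d_{xx'}$ is the displacement of the ring. The chemical links do not displace the ring and still obey Eq. (3). Let $\dot w=\beta F_{\rm load}v>0$ be the output power in units of $k_{\rm B}T$.

In Eqs. (8) and (S3), $\sigma_{\rm mech}$ is replaced by $\sigma_{\rm mech}+\dot w$, which is again nonnegative. Equation (S4) then holds with $\Pi+\dot w/2$ in place of $\Pi$. The remaining steps involve only the chemical links, so $2\Pi+\dot w\le q_*An$.

With $\mathrm{var}(J)\simeq2Dt_{\rm obs}$ at long times, Eq. (9) gives $v^2/D\le2\Pi$. Hence

$$
\frac{v^2}{D}+\beta F_{\rm load}\,v\le q_*(A,K)\,An, \tag{S13}
$$

which rearranges to Eq. (22).
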